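\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RD}{\mathrm{RD}}
\newcommand{\HTvD}{\mathrm{HTvD}}
\newcommand{\TvD}{\mathrm{TvD}}

\title{The Complexity of Tverberg Depth for Hyperplanes and Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Tverberg depth of a query point counts how many disjoint subfamilies of a hyperplane arrangement, or of a point set, surround it. It is the smallest super-additive depth measure, and it is within a factor $d$ of the largest one, which is regression depth for hyperplanes and Tukey depth for points. In the plane it can be computed efficiently, but its complexity in fixed dimension $d\ge3$ has been open. We show that recognizing Tverberg points is NP-complete already in $\R^3$, even in general position. Our main result is that the factor $d$ is essentially the best that any efficient algorithm can achieve: for every large fixed $d$, Tverberg depth cannot be approximated within a factor $\Omega(d/\log^7 d)$ unless $\mathrm{NP}\subseteq\mathrm{BPP}$. The construction also shows that duplicating every hyperplane can multiply the Tverberg depth by $\Omega(d/\log^3d)$, where $2d$ is an upper bound. Finally, we find a point of regression depth at least $n/(2d)$ among $n$ hyperplanes with generic normals, in time polynomial in both $n$ and $d$.
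\end{abstract}

\section{Introduction}

A depth measure tells us how central a query point is with respect to some data. To be useful, it should have deep points, and we should be able to compute it. For hyperplane arrangements, the first requirement is well understood. This paper is about the second. We consider the two measures below, which go back to Rousseeuw and Hubert \cite{RH} and to Schnider and Sober\'on \cite{SS}.

\begin{definition}
Let $A$ be a finite arrangement of hyperplanes in $\R^d$ and let $q$ be a point. Count, for each closed ray starting at $q$, the hyperplanes that meet the ray or are parallel to it. The smallest count is the regression depth $\RD(A,q)$.
\end{definition}

\begin{definition}
The hyperplane Tverberg depth $\HTvD(A,q)$ is the largest number of pairwise disjoint subarrangements $B\subseteq A$ with $\RD(B,q)\geq1$. For a point set $P$, the Tverberg depth $\TvD(P,q)$ is the largest number of pairwise disjoint subsets whose convex hulls contain $q$.
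\end{definition}

Schnider and Sober\'on showed that these two measures for hyperplanes are the extremes of a natural axiomatic family. Every super-additive depth measure $\rho$ satisfies
\begin{equation}\label{eq:sandwich}
\RD(A,q)\ \geq\ \rho(A,q)\ \geq\ \HTvD(A,q)\ \geq\ \tfrac1d\,\RD(A,q).
\end{equation}
The same holds for point sets, with Tukey depth in place of regression depth.

In fixed dimension, regression depth and Tukey depth can be computed in polynomial time \cite{RS}, and so can enclosing depth, the third measure studied in \cite{SS}; see \cite{GRS}. Tverberg depth is the exception. Teng \cite{Teng} proved in 1991 that recognizing Tverberg points is NP-complete when $d$ is part of the input. In the plane, the Tverberg depth of a point in general position with respect to $n$ points is the minimum of its Tukey depth and $\lfloor n/3\rfloor$ \cite{Birch,Reay}. To the best of our knowledge, every fixed dimension $d\geq3$ has remained open; see \cite{ASW,HZ} for the algorithmic background. We settle all of these cases.

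We say that $(A,q)$ is in \emph{general position} if any $d$ normals are linearly independent, no $d+1$ hyperplanes share a point, and $q$ lies on no hyperplane. For a point set, we ask that no $d+1$ points of $P\cup\{q\}$ lie on a hyperplane.

\begin{theorem}\label{thm:exact}
For every fixed $d\geq3$, it is NP-complete to decide whether $\HTvD(A,q)\geq r$, even if $(A,q)$ is in general position and $|A|=(d+1)r$. The same holds for $\TvD(P,q)$.
\end{theorem}

In particular, unless $\mathrm{NP}=\mathrm{coNP}$, there is no efficiently checkable min-max formula for Tverberg depth beyond the plane. This leaves the question of approximation. An algorithm approximates a quantity $t$ within a factor $g$ if it returns a number between $t/g$ and $t$. By \eqref{eq:sandwich}, computing regression depth approximates Tverberg depth within a factor $d$. Our main theorem says that nothing substantially better is possible, even if the exponent of the running time may depend arbitrarily on $d$.

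\begin{theorem}\label{thm:approx}
There is an absolute constant $c>0$ such that the following holds for every sufficiently large fixed $d$, even for inputs in general position.
\begin{enumerate}
\item[(i)] Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no polynomial-time algorithm approximates $\HTvD(A,q)$ within a factor $c\,d/\log^7d$.
\item[(ii)] It is NP-hard to approximate $\HTvD(A,q)$ within a factor $c\sqrt d/\log^4d$.
\end{enumerate}
The same holds for $\TvD(P,q)$.
\end{theorem}

The difficulty is that a fixed dimension forces many unintended simplices around $q$, and these could make the depth large regardless of the instance we try to encode. A single neighborly configuration controls them only up to a factor of about $\sqrt d$. To reach a nearly linear factor, we superimpose logarithmically many configurations, one for each scale.

The construction also has a consequence that needs no complexity assumption. Let $2A$ be the arrangement in which every hyperplane of $A$ is taken twice. Regression depth doubles under this operation, so \eqref{eq:sandwich} gives $\HTvD(2A,q)\leq2d\cdot\HTvD(A,q)$. This bound turns out to be tight up to logarithmic factors.

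\begin{theorem}\label{thm:double}
There are absolute constants $c,C>0$ such that for every sufficiently large $d$ there is a pair $(A,q)$ in general position in $\R^d$ with
\[
1\le\HTvD(A,q)\leq C\log^2d\qquad\text{and}\qquad\HTvD(2A,q)\geq c\,d/\log d .
\]
\end{theorem}

Weighted depth measures are obtained in \cite{SS} by repeating hyperplanes and normalizing. Theorem \ref{thm:double} shows that this process can change Tverberg depth by almost the entire range allowed by \eqref{eq:sandwich}.

Finding some deep point is a different task from evaluating the depth of a given one. Every arrangement of $n$ hyperplanes has a point of regression depth at least $n/(d+1)$ \cite{ABET}, but the proofs we know do not give algorithms that are polynomial in $d$. For point sets, a polynomial-time algorithm for Tverberg partitions was announced recently \cite{Poly}. Combining it with the lift of Lopez and Sober\'on \cite{LS} gives regression depth of order $n/d^2$. We come within a factor two of the existence bound.

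\begin{theorem}\label{thm:algorithm}
Given an arrangement $A$ of $n\geq d$ hyperplanes in $\R^d$ such that any $d$ normals are linearly independent, a point $q$ with $\RD(A,q)\geq n/(2d)$ can be found in time polynomial in $n$, $d$ and the bit size of the input.
\end{theorem}

We do not determine the correct power of the logarithm in Theorem \ref{thm:approx}, and we do not resolve the colorful and transversal conjectures of \cite{SS}. All inputs below are rational.

\section{Correspondence to packing problems for vectors}\label{sec:vectors}

We place the query point at the origin and allow repetitions in families of vectors. A family \emph{captures} the origin if its convex hull contains the origin. A \emph{simplex} is a family of $d+1$ vectors whose convex hull contains the origin in its interior. Equivalently, these vectors span $\R^d$ and have a linear dependence with all coefficients positive.

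For a family $P$, let $\nu(P)$ be the largest number of disjoint subfamilies that capture the origin. Let $\sigma(P)$ be the largest number of disjoint simplices.

For a vector $p\neq0$, let $h(p)=\{x:\langle p,x\rangle=\|p\|^2\}$. A ray from the origin in direction $\xi$ meets $h(p)$ or is parallel to it exactly if $\langle p,\xi\rangle\geq0$. By the separation theorem, we recover the duality used in \cite{SS}.

\begin{observation}\label{obs:duality}
For every finite family $P$ of nonzero vectors, $\HTvD(h(P),0)=\TvD(P,0)=\nu(P)$.
\end{observation}

It is therefore enough to study $\nu$. Our constructions are easiest to describe in degenerate position, and the next lemma removes the degeneracies.

\begin{lemma}\label{lem:perturb}
Fix $d$ and let $P$ be a finite family of vectors in $\R^d$. We can compute in polynomial time a rational $\delta>0$ such that every family $P'$ obtained by moving each vector by at most $\delta$ has these properties:
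\begin{enumerate}
\item[(i)] a subfamily that captures the origin in $P'$ also captures it in $P$;
\item[(ii)] a simplex of $P$ is a simplex of $P'$.
\end{enumerate}
In particular, $\sigma(P)\leq\nu(P')\leq\nu(P)$. We can also compute in polynomial time such a family $P'$ for which $(P',0)$ and $(h(P'),0)$ are in general position.
\end{lemma}

\begin{proof}
Choose $\delta$ smaller than the distance from the origin to the boundary of any simplex of $P$. Also make it smaller than the distance from the origin to the convex hull of any non-capturing subfamily of size at most $d+1$. There are polynomially many such distances, and their squares are rational numbers of polynomial size. Then (ii) is clear, and (i) follows from Carath\'eodory's theorem.

For general position, choose the new vectors one at a time. The next vector $p$ has to avoid the span of any $d-1$ or fewer earlier vectors, and the affine hull of any $d$ earlier vectors. For any $d$ earlier vectors $p_1,\dots,p_d$, it also has to make the matrix with rows
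\[
(p_1,\|p_1\|^2),\ \dots,\ (p_d,\|p_d\|^2),\ (p,\|p\|^2)
\]
nonsingular. The determinant of this matrix is a nonzero polynomial in $p$, because $p_1,\dots,p_d$ are linearly independent. Thus $p$ must avoid $m$ hypersurfaces of degree at most two, where $m$ is polynomial in $|P|$. These cannot cover a grid with $2m+1$ points per side, so it suffices to search such a grid in the allowed ball.
\end{proof}

\section{A first lower bound: dimension three}\label{sec:three}

We reduce from numerical three-dimensional matching, which is NP-complete \cite[Problem SP16]{GJ}. An instance consists of positive integers $a_1,\dots,a_r$, $b_1,\dots,b_r$, $c_1,\dots,c_r$ and $T$, where the $3r$ indexed numbers have sum $rT$. The question is whether they can be split into $r$ triples $(a_i,b_j,c_l)$, each with sum $T$.

\begin{proof}[Proof of Theorem \ref{thm:exact}]
The problem is in NP, as a proposed partition can be checked by linear programming. For hardness, let $P\subset\R^3$ consist of the vectors
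\[
x_i=(1,0,a_i-T+\tfrac12),\qquad y_i=(0,1,b_i),\qquad z_i=(-1,-1,c_i)\qquad(i=1,\dots,r)
\]
and $r$ copies of $u=(0,0,-1)$.

If $a_i+b_j+c_l=T$, then $x_i+y_j+z_l+\frac12u=0$, so these four vectors form a simplex. Hence a solution of the matching instance gives $\sigma(P)\geq r$.

Conversely, suppose that $P$ has $r$ disjoint capturing subfamilies, and fix a nonzero nonnegative dependence in each. No such dependence uses only copies of $u$. The first two coordinates then show that it puts the same positive total weight on the $x$'s, on the $y$'s and on the $z$'s. There are only $r$ vectors of each kind, so each dependence uses exactly one $x_i$, one $y_j$ and one $z_l$, with equal weights. The third coordinate gives $a_i+b_j+c_l-T+\frac12\geq0$, that is, $a_i+b_j+c_l\geq T$. The $r$ sums add up to $rT$, so all of them equal $T$.

We have shown that $\sigma(P)\geq r$ for yes-instances and $\nu(P)<r$ for no-instances. To increase the dimension by one, replace each vector $p$ by $(p,1)$ and add $r$ copies of $(0,\dots,0,-1)$. An old simplex together with one new vector is a simplex. In the other direction, the old vectors in any capturing subfamily capture the origin in the old space. Both properties are therefore preserved, and in $\R^d$ we have $(d+1)r$ vectors. Lemma \ref{lem:perturb} and Observation \ref{obs:duality} finish the proof.
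\end{proof}

If we give up general position, the hardness extends to deepest points.

\begin{corollary}
For every fixed $d\geq3$, it is NP-hard to compute $\max_q\HTvD(A,q)$.
\end{corollary}

\begin{proof}
Take an arrangement of $n$ hyperplanes from the proof above. Add $s=n+d$ hyperplanes through the origin, any $d$ of which have independent normals. The depth of the origin grows by exactly $s$. A point $q\neq0$ lies on at most $d-1$ of the new hyperplanes, and the ray from $q$ pointing away from the origin neither meets nor is parallel to the other new ones. Hence $q$ has depth at most $n+d-1<s$, and the maximum is attained at the origin.
\end{proof}

\section{A second lower bound: neighborly configurations}\label{sec:neighborly}

We now encode independent sets. Write $\alpha(G)$ for the independence number of a graph $G$. If $G$ has $n$ vertices and maximum degree at most $k$, then $\alpha(G)\geq n/(k+1)$. We use the following result.

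\begin{theorem}[Chan \cite{Chan}]\label{thm:chan}
There is a constant $c_0>0$ such that the following problem is NP-hard for every sufficiently large $k$. Given a graph $G$ of maximum degree at most $k$ and a number $a$, distinguish between $\alpha(G)\leq a$ and $\alpha(G)\geq c_0\,a\,k/\log^4k$.
\end{theorem}

The geometric ingredient is the classical neighborliness of the moment curve \cite{Gale}.

\begin{lemma}\label{lem:neighborly}
Let $\gamma(s)=(1,s,\dots,s^{D-1})$, and let $F,F'\subset\R$ be finite with $|F|\leq(D-1)/2$. If $\sum_{s\in F}\lambda_s\gamma(s)=\sum_{s\in F'}\lambda'_s\gamma(s)$ with all coefficients positive, then $F=F'$.
\end{lemma}

\begin{proof}
The polynomial $f(x)=\prod_{s\in F}(x-s)^2$ has degree at most $D-1$, so $\sum_{F'}\lambda'_sf(s)=\sum_F\lambda_sf(s)=0$. Hence $F'\subseteq F$. The vectors $\gamma(s)$ with $s\in F$ are linearly independent, so the two combinations coincide.
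\end{proof}

Let $G$ be a graph on a vertex set $V$ with maximum degree at most $k$, and let $G_0,\dots,G_L$ be spanning subgraphs of $G$. Write $\R^d=\R^{D_0}\oplus\dots\oplus\R^{D_L}$, where each $D_i\geq k$, and let $\gamma_i$ be the moment curve in the $i$-th block. We define a family $P^0$ with three kinds of vectors. All points on a moment curve are chosen at distinct small integer parameters.
\begin{enumerate}
\item For each $i$ and each edge $e$ of $G_i$, an \emph{edge vector} $p_{i,e}$ on $\gamma_i$.
\item For each $i$ and each $v\in V$, exactly $D_i-\deg_{G_i}(v)$ \emph{fillers} of $v$ on $\gamma_i$.
\item For each $v\in V$, the \emph{token} $x_v=-\sum_i\sum_{e\in G_i,\,e\ni v}p_{i,e}$.
\end{enumerate}
Next, subtract from each token $\varepsilon$ times the sum of its fillers. Here $\varepsilon>0$ is small enough that no token moves by more than the $\delta$ that Lemma \ref{lem:perturb} gives for $P^0$. Finally, apply Lemma \ref{lem:perturb} to the resulting family to bring it into general position. We call the outcome $P$. For fixed $d$, it is computed in polynomial time.

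\begin{lemma}\label{lem:encoding}
The family $P$ has the following properties.
\begin{enumerate}
\item[(i)] For each $v\in V$, the token of $v$, the fillers of $v$ and the edge vectors $p_{i,e}$ with $v\in e$ form a simplex $S_v$. In particular, $\nu(P)\geq\alpha(G)$.
\item[(ii)] There are $\nu(P)$ disjoint nonempty subsets of $V$ such that the following holds for every $i$. If two of these sets each meet at most $(D_i-1)/2$ edges of $G_i$, then no edge of $G_i$ joins them.
\end{enumerate}
\end{lemma}

\begin{proof}
The edge vectors and fillers of $v$ comprise $D_i$ points of $\gamma_i$ for each $i$, so they form a basis of $\R^d$. After the first modification, the token of $v$ has only negative coordinates in this basis. Thus $S_v$ is a simplex, and it remains one after the second modification. If $v$ and $w$ are not adjacent in $G$, then $S_v$ and $S_w$ are disjoint. This proves (i).

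For (ii), Lemma \ref{lem:perturb} gives $\nu(P)$ disjoint capturing subfamilies of $P^0$. In each of them fix a nonzero nonnegative dependence, and let $J\subseteq V$ be the set of vertices whose tokens have positive weight $\beta_v$. The sum of the first coordinates of all blocks is positive on every edge vector and every filler, so $J\neq\emptyset$.

In the $i$-th block, the dependence says that
\[
\sum_{v\in J}\beta_v\sum_{e\in G_i,\ e\ni v}p_{i,e}
\]
is a nonnegative combination of the points of $\gamma_i$ in the subfamily. Suppose that $J$ meets at most $(D_i-1)/2$ edges of $G_i$. By Lemma \ref{lem:neighborly}, the subfamily then contains $p_{i,e}$ for every edge $e$ of $G_i$ that meets $J$. The subfamilies are disjoint, so no edge of $G_i$ meets two such sets $J$.
\end{proof}

One block already gives the deterministic part of our main theorem.

\begin{proof}[Proof of Theorem \ref{thm:approx}(ii)]
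Let $k$ be the largest integer with $2k(k+1)+1\leq d$. Given $G$ with $n$ vertices and maximum degree at most $k$, use the construction with $L=0$, $G_0=G$ and $D_0=d$.

Consider the sets from Lemma \ref{lem:encoding}(ii). Those of size at most $k+1$ meet at most $k(k+1)$ edges each. Picking one vertex from each of them gives an independent set, so there are at most $\alpha(G)$ of them. The number of larger sets is at most $n/(k+1)\leq\alpha(G)$. Therefore
\[
\alpha(G)\leq\nu(P)\leq2\alpha(G).
\]
As $k=\Theta(\sqrt d)$, the claim follows from Theorem \ref{thm:chan} and Observation \ref{obs:duality}.
\end{proof}

\section{A third lower bound: all scales at once}\label{sec:scales}

The last proof needed dimension about $k^2$ because a set of up to $k+1$ tokens had to claim all of its edges. We now let a set of about $2^i$ tokens claim only its edges in a random subgraph of density $2^{-i}$. This takes only $O(k)$ dimensions for each $i$. The sparser graph may have independent sets that are about $2^i$ times larger, but each capturing subfamily at this scale also spends $2^i$ tokens, and the two effects cancel. Random sparsification is a standard tool for bounded-degree hardness results, see for example \cite{Trevisan}; here we use all densities simultaneously.

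Let $k$ be large, and let $G$ be a graph with $n$ vertices and maximum degree at most $k$. Write $\alpha=\alpha(G)$. Let $L$ be the largest integer with $2^L\leq k/(12\ln k)$. For $i=0,\dots,L$, obtain $G_i$ by keeping each edge of $G$ independently with probability $2^{-i}$. Call a vertex \emph{heavy} if its degree in some $G_i$ exceeds $2k/2^i$.

\begin{lemma}\label{lem:random}
If $k$ is sufficiently large, then with probability at least $3/4$ both of the following hold.
\begin{enumerate}
\item[(i)] There are at most $\alpha$ heavy vertices.
\item[(ii)] For each $i$, if all components of an induced subgraph $G_i[U]$ have fewer than $2^{i+1}$ vertices, then $|U|<10\cdot2^i\alpha\ln k$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Chernoff bound, the degree of a given vertex in $G_i$ exceeds $2k/2^i$ with probability at most $\exp(-k/(3\cdot2^i))\leq k^{-4}$. The expected number of heavy vertices is thus at most $nk^{-3}\leq2\alpha k^{-2}$. By Markov's inequality, (i) fails with probability at most $2k^{-2}$.

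For (ii), fix $i$ and set $u=\lceil10\cdot2^i\alpha\ln k\rceil$. Having small components is inherited by subsets, so it suffices to rule out sets $U$ of size exactly $u$. As $n\leq(k+1)u$, there are at most $(en/u)^u\leq(e(k+1))^u$ such sets.

The partition of $U$ into the components of $G_i[U]$ is described by a rooted spanning forest. In this forest every vertex is either a root or selects one of its at most $k$ neighbors in $G$. Hence at most $(k+1)^u$ partitions of $U$ can occur.

Fix $U$ and one such partition whose parts have fewer than $2^{i+1}$ vertices. By Tur\'an's theorem, $G[U]$ has at least $u^2/(2\alpha)-u/2$ edges. At most $2^iu$ of them lie inside parts. So the number of edges of $G$ between different parts is at least
\[
u\Big(\frac{u}{2\alpha}-\frac12-2^i\Big)\ \geq\ 2^iu\,(5\ln k-2).
\]
The probability that none of them belongs to $G_i$ is at most $\exp(-u(5\ln k-2))$. By the union bound, (ii) fails for this $i$ with probability at most
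\[
\big(e^3(k+1)^2k^{-5}\big)^u\leq k^{-2}.
\]
The total failure probability is at most $(L+3)k^{-2}\leq1/4$.
\end{proof}

Given a large $d$, set $k=\lfloor d/(9\log_2d)\rfloor$. Then $(L+1)(8k+1)\leq d$, so we can split $\R^d$ into $L+1$ blocks with $D_i\geq8k+1$. Let $P$ be the family constructed from $G_0,\dots,G_L$ in Section \ref{sec:neighborly}.

\begin{lemma}\label{lem:main}
We always have $\nu(P)\geq\alpha$. With probability at least $3/4$ we have $\nu(P)\leq C_1\alpha\log^2k$, where $C_1$ is an absolute constant.
\end{lemma}

\begin{proof}
The lower bound is Lemma \ref{lem:encoding}(i). For the upper bound, assume that the conclusions of Lemma \ref{lem:random} hold. We count the $\nu(P)$ disjoint sets $J$ given by Lemma \ref{lem:encoding}(ii).

At most $\alpha$ of them contain a heavy vertex. The number of sets with $|J|\geq2^{L+1}$ is at most
\[
\frac{n}{2^{L+1}}\leq\frac{12(k+1)\,\alpha\ln k}{k}\leq13\,\alpha\ln k.
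\]
Every other set has $2^i\leq|J|<2^{i+1}$ for some $i\in\{0,\dots,L\}$. Fix $i$, and let $U$ be the union of the sets at this scale that contain no heavy vertex. Each of them meets at most $2^{i+1}\cdot2k/2^i=4k\leq(D_i-1)/2$ edges of $G_i$, so no edge of $G_i$ joins two of them. All components of $G_i[U]$ therefore have fewer than $2^{i+1}$ vertices, and $|U|<10\cdot2^i\alpha\ln k$. It follows that $U$ is made up of at most $10\,\alpha\ln k$ sets. Adding up,
\[
\nu(P)\leq\alpha+13\,\alpha\ln k+10(L+1)\,\alpha\ln k=O(\alpha\log^2k).\qedhere
\]
\end{proof}

Both remaining lower bounds now follow.

\begin{proof}[Proof of Theorem \ref{thm:approx}(i)]
Let $(G,a)$ be an instance of the problem in Theorem \ref{thm:chan}, and construct $P$ in randomized polynomial time. If $\alpha(G)\geq c_0ak/\log^4k$, then $\nu(P)\geq c_0ak/\log^4k$. If $\alpha(G)\leq a$, then $\nu(P)\leq C_1a\log^2k$ with probability at least $3/4$.

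An approximation of $\nu(P)$ within a factor less than $c_0k/(C_1\log^6k)$ thus distinguishes the two cases with bounded error. Since $k=\Theta(d/\log d)$, this factor is $\Omega(d/\log^7d)$. Observation \ref{obs:duality} transfers the conclusion to both versions of Tverberg depth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:double}]
Apply the construction to the complete graph on $k+1$ vertices, for which $\alpha=1$. By Lemma \ref{lem:main}, some outcome satisfies $1\leq\nu(P)\leq C_1\log^2k$. Every vector of $P$ lies in at most two of the $k+1$ simplices $S_v$. After all vectors are duplicated, these simplices can be chosen disjoint. So $A=h(P)$ and $q=0$ have the required properties.
\end{proof}

In terms of the axiomatic framework, we get the following.

\begin{corollary}
For all large $d$ there is a pair $(A,q)$ in $\R^d$ with $\HTvD(A,q)\geq1$ such that every super-additive depth measure $\rho$ with $\rho(2A,q)\leq2\rho(A,q)$ satisfies
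\[
\rho(A,q)\geq\Omega(d/\log^3d)\cdot\HTvD(A,q).
\]
\end{corollary}

\begin{proof}
Take $(A,q)$ from Theorem \ref{thm:double}. By \eqref{eq:sandwich}, $2\rho(A,q)\geq\rho(2A,q)\geq\HTvD(2A,q)$.
\end{proof}

\section{An algorithm for deep points}\label{sec:algorithm}

The algorithm for Theorem \ref{thm:algorithm} normalizes the hyperplanes and then minimizes the sum of distances to them. This combination of a Forster transform with $\ell_1$ regression was used by Diakonikolas, Park and Tzamos \cite{DPT} to recover linear functions from noisy data. What we add is the depth guarantee. We need the following algorithmic form of a theorem of Forster.

\begin{theorem}[Forster \cite{Forster}, Hardt and Moitra \cite{HM}]\label{thm:forster}
Let $a_1,\dots,a_n\in\R^d$ with $n\geq d$, any $d$ of them linearly independent, and let $\varepsilon>0$. In time polynomial in the input size and $1/\varepsilon$, one can compute an invertible rational matrix $M$ such that
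\[
\sum_{i=1}^n\frac{\langle Ma_i,\xi\rangle^2}{\|Ma_i\|^2}\geq(1-\varepsilon)\frac nd\qquad\text{for every unit vector }\xi.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:algorithm}]
Let the hyperplanes be $\langle a_i,x\rangle=b_i$, and apply Theorem \ref{thm:forster} with $\varepsilon=1/(4n)$. Regression depth is invariant under the change of coordinates $x=M^{\top}y$. After multiplying each equation by a suitable rational number, the hyperplanes become $\langle u_i,y\rangle=\beta_i$ with $1-\varepsilon\leq\|u_i\|\leq1$. For every unit vector $\xi$ we then have
\[
\sum_{i=1}^n|\langle u_i,\xi\rangle|\ \geq\ \sum_{i=1}^n\langle u_i,\xi\rangle^2\ \geq\ (1-\varepsilon)^3\,\frac nd\ >\ \frac{n-1}{d}.
\]
Use linear programming to find a minimizer $q$ of $f(y)=\sum_i|\langle u_i,y\rangle-\beta_i|$.

Consider the ray from $q$ in a unit direction $\xi$, and let $I$ index the hyperplanes that meet it or are parallel to it. When we move from $q$ in direction $-\xi$, each term of $f$ with $i\notin I$ initially decreases at rate $|\langle u_i,\xi\rangle|$. Each term with $i\in I$ increases at rate at most $|\langle u_i,\xi\rangle|$. As $q$ is a minimizer,
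\[
|I|\ \geq\ \sum_{i\in I}|\langle u_i,\xi\rangle|\ \geq\ \frac12\sum_{i=1}^n|\langle u_i,\xi\rangle|\ >\ \frac{n-1}{2d}.
\]
Since $2d\,|I|$ is an integer, $|I|\geq n/(2d)$.
\end{proof}

Both our lower bounds and our algorithm fall slightly short of the known upper bounds and existence results. We expect that neither gap is real.

\begin{conjecture}
There is a constant $c>0$ such that, for every sufficiently large fixed $d$, it is NP-hard to approximate Tverberg depth in $\R^d$ within a factor $cd$.
\end{conjecture}

\begin{conjecture}
Given $(r-1)(d+1)+1$ hyperplanes in $\R^d$, one can find a point of hyperplane Tverberg depth at least $r$, together with a witnessing partition, in time polynomial in $r$, $d$ and the bit size of the input.
\end{conjecture}

By Theorem \ref{thm:exact}, unless $\mathrm{P}=\mathrm{NP}$, an algorithm for the second conjecture cannot rely on testing arbitrary candidate points.

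\begin{thebibliography}{99}

\bibitem{ASW} P.~K. Agarwal, M.~Sharir and E.~Welzl. Algorithms for center and Tverberg points. \emph{ACM Trans. Algorithms} 5 (2008).

\bibitem{ABET} N.~Amenta, M.~Bern, D.~Eppstein and S.-H. Teng. Regression depth and center points. \emph{Discrete Comput. Geom.} 23 (2000).

\bibitem{Birch} B.~J. Birch. On $3N$ points in a plane. \emph{Proc. Cambridge Philos. Soc.} 55 (1959).

\bibitem{Chan} S.~O. Chan. Approximation resistance from pairwise-independent subgroups. \emph{J. ACM} 63 (2016).

\bibitem{DPT} I.~Diakonikolas, J.~Park and C.~Tzamos. ReLU regression with Massart noise. \emph{NeurIPS} 2021.

\bibitem{Poly} \emph{Exact Tverberg partitions and colorful Carath\'eodory in polynomial time}. arXiv:2612.17339, 2026.

\bibitem{Forster} J.~Forster. A linear lower bound on the unbounded error probabilistic communication complexity. \emph{J. Comput. System Sci.} 65 (2002).

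\bibitem{Gale} D.~Gale. Neighborly and cyclic polytopes. \emph{Proc. Sympos. Pure Math.} 7 (1963).

\bibitem{GJ} M.~R. Garey and D.~S. Johnson. \emph{Computers and Intractability}. Freeman, 1979.

\bibitem{GRS} B.~G\"artner, F.~Rasiti and P.~Schnider. Computing enclosing depth. \emph{ISAAC} 2024.

\bibitem{HM} M.~Hardt and A.~Moitra. Algorithms and hardness for robust subspace recovery. \emph{COLT} 2013.

\bibitem{HZ} S.~Har-Peled and T.~Zhou. Improved approximation algorithms for Tverberg partitions. \emph{ESA} 2021.

\bibitem{LS} A.~Lopez and P.~Sober\'on. Discrepancy theory, Tverberg's theorem, and regression depth. arXiv:2609.24775, 2026.

\bibitem{Reay} J.~R. Reay. Open problems around Radon's theorem. In \emph{Convexity and Related Combinatorial Geometry}, Dekker, 1982.

\bibitem{RH} P.~J. Rousseeuw and M.~Hubert. Depth in an arrangement of hyperplanes. \emph{Discrete Comput. Geom.} 22 (1999).

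\bibitem{RS} P.~J. Rousseeuw and A.~Struyf. Computing location depth and regression depth in higher dimensions. \emph{Stat. Comput.} 8 (1998).

\bibitem{SS} P.~Schnider and P.~Sober\'on. Combinatorial depth measures for hyperplane arrangements. \emph{SoCG} 2023; arXiv:2302.07768.

\bibitem{Teng} S.-H. Teng. \emph{Points, Spheres, and Separators}. PhD thesis, Carnegie Mellon University, 1991.

\bibitem{Trevisan} L.~Trevisan. Non-approximability results for optimization problems on bounded degree instances. \emph{STOC} 2001.

\end{thebibliography}

\end{document}
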